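\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\mut}{mut}

\begin{document}

\title[Derived equivalence classes without finiteness]{Derived equivalence classes of stable endomorphism algebras without finiteness assumptions}
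\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
August determined the derived equivalence class of the endomorphism algebra of a rigid object $M$ in an algebraic $2$-Calabi--Yau category, assuming that $\Sigma^2\cong\mathrm{id}$ and that there are only finitely many maximal rigid objects. We remove the finiteness assumption and weaken the other one to $\Sigma^2M\cong M$. Every tilting complex over $\End(M)$, whether or not it is reachable by mutation, lifts to a rigid object with the same endomorphism algebra. If $M$ is maximal rigid, the basic algebras derived equivalent to $\End(M)$ are exactly the self-injective endomorphism algebras of basic maximal rigid objects, and each is reached by a single two-term tilting complex. We give applications to hypersurface singularities, periodic algebras and Jacobian algebras.
\end{abstract}

\maketitle

\section{Introduction}

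Throughout, $k$ is an algebraically closed field of any characteristic, and all categories and functors are $k$-linear. The letter $\C$ denotes a Hom-finite Krull--Schmidt triangulated category which is \emph{algebraic}, that is, the stable category of a Frobenius category. Its suspension is $\Sigma$. It is \emph{$n$-Calabi--Yau} ($n$-CY) if $\C(X,Y)\cong D\C(Y,\Sigma^nX)$ bifunctorially, where $D=\Hom_k(-,k)$.

An object $M$ is \emph{rigid} if $\C(M,\Sigma M)=0$. It is \emph{maximal rigid} if moreover $X\in\add M$ whenever $M\oplus X$ is rigid. We write $|X|$ for the number of non-isomorphic indecomposable summands of $X$. Sets of objects are always taken up to isomorphism.

\subsection*{Previous results}
Our starting point is the following theorem, stated in \cite{Au} in characteristic zero.

\begin{known}[{August \cite[Theorem 1.1, Corollary 1.2]{Au}}]
Let $\C$ be $2$-CY, and assume that
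\begin{enumerate}
\item[(i)] $\Sigma^2\cong\mathrm{id}$;
\item[(ii)] $\C$ has at least one, and only finitely many, basic maximal rigid objects.
\end{enumerate}
Let $M$ be a basic rigid object. The basic algebras derived equivalent to $\End_\C(M)$ are precisely the endomorphism algebras of the finitely many objects obtained from $M$ by iterated mutation. If $M$ is maximal rigid, they are precisely the endomorphism algebras of the basic maximal rigid objects.
\end{known}

The theorem has two halves. The first says that the listed algebras are derived equivalent, and it is known more generally. Dugas \cite{Du} treats a single mutation. Kortegaard \cite[Theorem A]{Ko} proves, without (i) or (ii) but for Frobenius categories with a projective generator, that any two self-injective endomorphism algebras of maximal rigid objects are derived equivalent.

The second half says that \emph{there are no other algebras in the class}. August proves it by using (ii) and a criterion of Aihara--Mizuno \cite{AM} to show that every tilting complex is reachable by mutation. To our knowledge, no general result of this kind is known without (ii). We prove one here.

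\subsection*{The main theorem}
Call a rigid object $M$ \emph{periodic} if $\Sigma^2M\cong M$. The functor $\Sigma^2$ may permute the summands of $M$, and nothing is required of it on the rest of $\C$. A basic periodic rigid object is mutated at a $\Sigma^2$-orbit of indecomposable summands (Section~\ref{s:mut}). Under (i) this is the usual mutation. Let $\mut(M)$ be the set of objects obtained from $M$ by iterated left and right mutation.

For $\Lambda=\End_\C(M)$ we identify $\add M$ with $\proj\Lambda$ via $\C(M,-)$. A tilting complex $T$ over $\Lambda$ is then a complex of objects of $\C$. A \emph{convolution} of $T$ is a total object for this complex (Definition~\ref{d:conv}). For a two-term complex it is the cone of the differential.

\begin{thm}\label{main}
Let $\C$ be $2$-CY, let $M$ be a basic rigid object with $\Sigma^2M\cong M$, and put $\Lambda=\End_\C(M)$.
\begin{enumerate}
\item Every basic tilting complex $T$ over $\Lambda$ has a convolution $\conv T\in\C$, unique up to isomorphism. It is a basic periodic rigid object, and
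\[
\End_\C(\conv T)\cong\End_{\Kb(\proj\Lambda)}(T),\qquad \thick(\conv T)=\thick(M).
\]
Let $\TT(M)$ be the set of these objects. The basic algebras derived equivalent to $\Lambda$ are precisely the algebras $\End_\C(N)$ with $N\in\TT(M)$. In particular, all of them are endomorphism algebras of rigid objects of $\C$.

\item Suppose that $M$ is maximal rigid. Then $\TT(M)$ is the set of all basic periodic maximal rigid objects, and $\conv$ maps the basic two-term tilting complexes bijectively onto it.

Hence the basic algebras derived equivalent to $\Lambda$ are precisely the self-injective endomorphism algebras of basic maximal rigid objects. Each of them is the endomorphism algebra of a two-term tilting complex over $\Lambda$. If $\Sigma^2$ fixes each indecomposable summand of $M$, the words ``periodic'' and ``self-injective'' can be omitted.

\item The map $\conv$ commutes with mutation, so $\mut(M)\subseteq\TT(M)$. If $\mut(M)$ is finite, then $\mut(M)=\TT(M)$ and $\Lambda$ is tilting-discrete.
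\end{enumerate}
\end{thm}

The main new statements are (1), and the completeness of the list in (2), which is the converse of Kortegaard's theorem. In particular, August's classification for maximal rigid objects holds with (ii) deleted. Hypothesis (ii) implies that there are only finitely many basic rigid objects \cite[Remark 3.2]{Au}, so parts (1)--(3) contain her theorem.

Section~\ref{s:sharp} shows that the statement cannot be simplified. The set $\TT(M)$ cannot in general be replaced by $\mut(M)$, the class in (2) can be infinite, and the hypothesis $\Sigma^2M\cong M$ cannot be dropped. We prove (1) and (3) for $n$-CY categories for all $n\geq2$, and we also prove a version of (1) with no Calabi--Yau hypothesis.

In Section~\ref{s:app} we combine these results with known theorems to obtain the following.
\begin{itemize}
\item Two self-injective endomorphism algebras of cluster-tilting objects in algebraic $2$-CY categories are derived equivalent if and only if the categories are equivalent.
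\item The Donovan--Wemyss conjecture, proved for compound Du Val singularities in \cite{JM}, extends to all isolated threefold hypersurface singularities with a cluster-tilting object.
\item Every basic algebra derived equivalent to a periodic algebra of period dividing four is obtained from it by a two-term tilting complex.
\item In characteristic zero, self-injective Jacobian algebras are closed under derived equivalence. For closed surfaces the class is finite and consists of the Jacobian algebras of tagged triangulations, although (ii) fails.
\end{itemize}

\subsection*{Method}
We do not try to connect tilting complexes by mutation. We lift each one directly to a twisted complex in the sense of Bondal--Kapranov \cite{BK}. Periodicity of $M$ identifies every obstruction group with some $\Hom(T,T[p])$, $p\neq0$, and these groups vanish. The same vanishing collapses the spectral sequence computing the endomorphisms of the lift. The idea of lifting tilting complexes by obstruction theory goes back to Rickard \cite{Ri2}, who lifted them along a change of coefficient ring. The proof of the last assertion of (3) follows August's strategy.

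\section{Convolutions}\label{s:conv}

The constructions of this section are of a standard kind. We give details because we need exact vanishing conditions and compatibility with composition.

Let $\mathcal P$ be the category of projective-injective objects of a Frobenius category with stable category $\C$. Then $\C$ is triangle equivalent to the homotopy category of acyclic complexes over $\mathcal P$ \cite[\S4.3]{Ke}. We therefore regard $\C$ as a strictly full triangulated subcategory of $\mathrm K(\mathcal P)$. For $X,Y\in\C$, the complex $\Hom^\bullet(X,Y)$ has differential $\partial f=d_Yf-(-1)^{|f|}fd_X$, and its $q$-th cohomology is $\C(X,\Sigma^qY)$.

Let $\Kb(\C)$ be the homotopy category of bounded complexes over the \emph{additive} category $\C$. Its shift is written $[1]$. For $T=(T^i,d_T)\in\Kb(\C)$, let $\Sigma^qT$ be the complex with terms $\Sigma^qT^i$ and differential $(-1)^q\Sigma^q(d_T)$. The sign does not affect its isomorphism class. Put
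\[
V^{p,q}(T,U)=\Hom_{\Kb(\C)}\bigl(T,(\Sigma^qU)[p]\bigr).
\]
We call the pair $(T,U)$ \emph{concentrated} if $V^{p,q}(T,U)=0$ for all $p\neq0$ and all $q$.

Let $G_T=\bigoplus_i\Sigma^{-i}T^i$, a complex over $\mathcal P$. An element of $\Hom^\bullet(G_T,G_U)$ has \emph{weight} $p$ if it maps $\Sigma^{-i}T^i$ to $\Sigma^{-i-p}U^{i+p}$ for all $i$. Write $f_p$ for the weight $p$ component of $f$, and $F^p$ for the sum of the parts of weight at least $p$. Only finitely many weights occur. Weights add under composition, and $\partial$ preserves them. The $\partial$-cohomology in weight $p$ and degree $p+q$ is
\begin{equation}\label{E1}
\bigoplus_i\C(T^i,\Sigma^qU^{i+p}).
\end{equation}

Choose $\partial$-cycles $\delta_1\in\Hom^1(G_T,G_T)$ and $\varepsilon_1\in\Hom^1(G_U,G_U)$ of weight $1$ representing $d_T$ and $d_U$. The map $f\mapsto\varepsilon_1f-(-1)^{|f|}f\delta_1$ induces on \eqref{E1} the map
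\begin{equation}\label{d1}
f\longmapsto\Sigma^q(d_U)f-(-1)^{p+q}fd_T=(-1)^q\bigl(d_{\Sigma^qU}f-(-1)^pfd_T\bigr).
\end{equation}
Up to the sign $(-1)^q$, this is the differential of the Hom complex from $T$ to $\Sigma^qU$. So its cohomology at $(p,q)$ is $V^{p,q}(T,U)$.

\begin{defn}\label{d:conv}
A \emph{twisting} of $T$ is an element $\delta\in F^1\Hom^1(G_T,G_T)$ such that $\partial\delta+\delta^2=0$ and $\delta_1$ represents $d_T$. The complex obtained from $G_T$ by adding $\delta$ to its differential is a \emph{convolution} of $T$.
\end{defn}

A convolution has a finite degreewise split filtration with factors $\Sigma^{-i}T^i$. It therefore lies in the triangulated subcategory of $\C$ generated by the $T^i$.

\begin{lem}\label{exist}
If $V^{r,2-r}(T,T)=0$ for all $r\geq3$, then $T$ has a convolution.
\end{lem}

\begin{proof}
We work in the dg algebra $\Hom^\bullet(G_T,G_T)$, with graded commutator $[-,-]$. For $\delta$ of degree $1$ put $R(\delta)=\partial\delta+\delta^2$. Choose $\delta_1$ as above. Since $d_T^2=0$ in $\C$, there is $\delta_2$ of weight $2$ and degree $1$ with $\partial\delta_2=-\delta_1^2$. Thus $R(\delta_1+\delta_2)\in F^3$.

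Suppose that $\delta\in F^1$ has degree $1$ and weight one component $\delta_1$, and that $R=R(\delta)\in F^r$ for some $r\geq3$. We have
\[
\partial R=(\partial\delta)\delta-\delta(\partial\delta)=R\delta-\delta R .
\]
The components of weight $r$ and $r+1$ of this identity are
\[
\partial R_r=0,\qquad [\delta_1,R_r]=-\partial R_{r+1}.
\]
So $R_r$ defines a cocycle for \eqref{d1} at $(p,q)=(r,2-r)$. By hypothesis it is a coboundary. Hence there are elements $a,b$ of degree $1$, of weights $r-1$ and $r$ respectively, with
\[
\partial a=0,\qquad R_r=[\delta_1,a]+\partial b .
\]
Now
\[
R(\delta-a-b)=R-\partial b-[\delta,a+b]+(a+b)^2 .
\]
Since $r\geq3$, we have $(a+b)^2\in F^{2r-2}\subseteq F^{r+1}$. Also $[\delta,a+b]\equiv[\delta_1,a]$ modulo $F^{r+1}$. Therefore $R(\delta-a-b)\in F^{r+1}$. As $a+b\in F^2$, the weight one component is unchanged. Since $F^r=0$ for large $r$, finitely many such steps produce a twisting.
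\end{proof}

Let $X$ and $Y$ be convolutions of $T$ and $U$, with twistings $\delta$ and $\varepsilon$. Then $\Hom^\bullet(X,Y)$ is the graded space $\Hom^\bullet(G_T,G_U)$ with differential
\[
f\longmapsto\partial f+\varepsilon f-(-1)^{|f|}f\delta .
\]
The $F^p$ form a finite filtration by subcomplexes. The associated spectral sequence has first page \eqref{E1} and first differential \eqref{d1}. So it takes the form
\begin{equation}\label{ss}
E_2^{p,q}=V^{p,q}(T,U)\ \Longrightarrow\ \C(X,\Sigma^{p+q}Y),\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,\,q-r+1}.
\end{equation}

Call a chain map $f\colon X\to Y$ \emph{filtered} if it lies in $F^0$. The class of $f_0$ in \eqref{E1} is then a chain map $T\to U$, which we call the \emph{symbol} of $f$. For filtered maps we have $(gf)_0=g_0f_0$. Hence symbols respect composition and identities.

\begin{lem}\label{maps}
Let $X$ and $Y$ be convolutions of $T$ and $U$.
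\begin{enumerate}
\item If $V^{r,1-r}(T,U)=0$ for all $r\geq2$, then every morphism $T\to U$ in $\Kb(\C)$ is represented by the symbol of a filtered map $X\to Y$.
\item If $(T,U)$ is concentrated, then $\C(X,\Sigma^qY)\cong V^{0,q}(T,U)$ for all $q$. Every morphism $X\to Y$ is represented by a filtered map, and taking symbols gives an isomorphism $\C(X,Y)\to\Hom_{\Kb(\C)}(T,U)$.
\item For every $j\in\Z$, the object $\Sigma^jX$ is a convolution both of $T[j]$ and of $\Sigma^jT$. The object $X\oplus Y$ is a convolution of $T\oplus U$. If $f\colon X\to Y$ is filtered with symbol $\varphi$, then $\cone f$ is a convolution of $\cone\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All differentials leaving $E_r^{0,0}$, $r\geq2$, have zero target. So each class in $E_2^{0,0}$ is represented by a cocycle in $F^0$.

(2) The second page lies in the column $p=0$, so $E_2=E_\infty$. The induced filtration on the cohomology $H$ of $\Hom^\bullet(X,Y)$ therefore satisfies $F^0H=H$ and $F^1H=0$. The resulting isomorphism $H^0\to E_2^{0,0}$ sends a cocycle $f\in F^0$ to the class of $f_0$.

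(3) We have $G_{T[j]}=\Sigma^jG_T=G_{\Sigma^jT}$, and in both cases $(-1)^j\delta$ is a twisting with convolution $\Sigma^jX$. Direct sums are clear. Finally, $\cone f$ is $G_{\cone\varphi}=\Sigma G_T\oplus G_U$ twisted by
$\left(\begin{smallmatrix}-\delta&0\\ f&\varepsilon\end{smallmatrix}\right)$.
In this matrix $f_p$ has weight $p+1$. So the matrix lies in $F^1$, and its weight one component represents
$\left(\begin{smallmatrix}-d_T&0\\ \varphi&d_U\end{smallmatrix}\right)$,
the differential of $\cone\varphi$.
\end{proof}

\begin{prop}\label{functor}
Suppose that $(T,T)$ is concentrated. Then each $T'\in\add T\subseteq\Kb(\C)$ has a convolution $\conv T'$. Up to isomorphism it depends only on the isomorphism class of $T'$ in $\Kb(\C)$. This defines a fully faithful $k$-linear functor $\conv\colon\add T\to\C$.
\end{prop}

\begin{proof}
Every pair of objects of $\add T$ is concentrated. Convolutions exist by Lemma~\ref{exist}. For any choices of convolutions, the isomorphisms in Lemma~\ref{maps}(2) respect composition and identities. Their inverses define the functor. For the same reason, an isomorphism $T'\to T''$ lifts to an isomorphism from any convolution of $T'$ to any convolution of $T''$.
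\end{proof}

\section{Lifting tilting complexes}

Let $n\geq1$. Call $M\in\C$ \emph{periodic $n$-rigid} if $\Sigma^nM\cong M$ and $\C(M,\Sigma^iM)=0$ for $0<i<n$. Then $\C(M,\Sigma^qM)=0$ for all $q\notin n\Z$. Consequently
\begin{equation}\label{sparse}
V^{p,q}(T,U)=0\qquad\text{for all } T,U\in\Kb(\add M),\ p\in\Z,\ q\notin n\Z .
\end{equation}

Recall that $T\in\Kb(\proj\Lambda)$ is \emph{presilting} if $\Hom(T,T[p])=0$ for $p>0$, and \emph{silting} if moreover $\thick T=\Kb(\proj\Lambda)$. It is \emph{tilting} if it is silting and $\Hom(T,T[p])=0$ for all $p\neq0$. We use two known results.

\begin{itemize}
\item[(T1)] A basic algebra is derived equivalent to $\Lambda$ if and only if it is isomorphic to $\Gamma=\End(T)$ for a basic tilting complex $T$. In that case $|T|=|\Lambda|$, and there is a triangle equivalence $\Kb(\proj\Lambda)\to\Kb(\proj\Gamma)$ taking $T$ to $\Gamma$ \cite{Ri1}.
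\item[(T2)] Let $\Lambda$ be self-injective, with Nakayama functor $\nu$. A basic silting complex $T$ is tilting if and only if $\nu T\cong T$ (\cite[Theorem 2.1]{AR}, \cite[Theorem A.4]{Ai}).
\end{itemize}

\begin{thm}\label{lift}
Let $M\in\C$ be basic and periodic $n$-rigid, and let $\Lambda=\End_\C(M)$. Assume that
\begin{enumerate}
\item[(a)] $\C$ is $n$-CY, or
\item[(b)] the restriction of $\Sigma^n$ to $\add M$ is isomorphic to the identity functor.
\end{enumerate}
Let $T$ be a basic tilting complex over $\Lambda$. Then $(T,T)$ is concentrated. The object $N=\conv T$ is basic and periodic $n$-rigid, and
\[
\End_\C(N)\cong\End_{\Kb(\proj\Lambda)}(T),\qquad |N|=|M|,\qquad \thick N=\thick M .
\]
\end{thm}

\begin{proof}
\emph{Step 1: $\Sigma^nT\cong T$.} This is clear in case (b). In case (a) there are isomorphisms of $\Lambda$-modules
\[
\C(M,\Sigma^nX)\cong D\C(X,M)\cong D\Hom_\Lambda(\C(M,X),\Lambda)=\nu\,\C(M,X),
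\]
natural in $X\in\add M$. Taking $X=M$ shows that $\Lambda$ is self-injective. The isomorphisms also identify $\Sigma^n$ on $\add M$ with $\nu$ on $\proj\Lambda$. So the claim follows from (T2).

\emph{Step 2: the object $N$.} If $q\in n\Z$, Step 1 gives $V^{p,q}(T,T)\cong\Hom(T,T[p])$, which vanishes for $p\neq0$. Together with \eqref{sparse}, this shows that $(T,T)$ is concentrated. By Proposition~\ref{functor}, $N=\conv T$ exists and $\End_\C(N)\cong\End(T)$. In particular $N$ is basic and $|N|=|T|=|M|$.

By Lemma~\ref{maps}(2) and \eqref{sparse}, we have $\C(N,\Sigma^qN)=0$ for $q\notin n\Z$. By Lemma~\ref{maps}(3), $\Sigma^nN$ is a convolution of $\Sigma^nT\cong T$. Uniqueness gives $\Sigma^nN\cong N$.

\emph{Step 3: generation.} Clearly $N\in\thick M$. For the converse let $\Gamma=\End(T)$, and let $\Phi\colon\Kb(\add M)\to\Kb(\proj\Gamma)$ be an equivalence as in (T1). We prove the following by induction on $\ell\geq0$.

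\begin{quote}
If $\Phi U$ is isomorphic to a complex whose nonzero terms lie in degrees $i$ with $-\ell<i\leq0$, then every convolution $Y$ of $U$ lies in $\thick N$.
\end{quote}

If $\ell=0$ then $U\cong0$, so $\End_\C(Y)=0$ by \eqref{ss}. Let $\ell>0$. The inclusion of the degree zero term of $\Phi U$ gives a morphism $\varphi\colon T_0\to U$ with $T_0\in\add T$, such that $(\cone\varphi)[-1]$ satisfies the hypothesis for $\ell-1$.

For $p>0$ we have $\Hom(T,U[p])=H^p(\Phi U)=0$. By Step 1 and \eqref{sparse}, it follows that $V^{p,q}(T_0,U)=0$ for all $p>0$ and all $q$. By Lemma~\ref{maps}(1) we may take $\varphi$ to be the symbol of a filtered map $f\colon\conv T_0\to Y$. By Lemma~\ref{maps}(3), $\Sigma^{-1}\cone f$ is a convolution of $(\cone\varphi)[-1]$, so it lies in $\thick N$. Since $\conv T_0\in\add N$, we get $Y\in\thick N$. This completes the induction.

For large $j$ the stalk complex $U=M[j]$ satisfies the hypothesis for some $\ell$. Its convolution is $\Sigma^jM$. Hence $M\in\thick N$.
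\end{proof}

Case (a) with $n=2$, together with (T1) and Proposition~\ref{functor}, proves Theorem~\ref{main}(1).

\section{Two-term complexes and maximal rigid objects}

A complex is \emph{two-term} if it is concentrated in degrees $-1$ and $0$. A twisting of a two-term complex $U$ is just a chain map representing $U^{-1}\to U^0$, and the convolution is its cone.

\begin{lem}\label{two}
Let $n\geq2$ and let $M$ be periodic $n$-rigid. Let $U,U'$ be two-term complexes over $\add M$, with convolutions $N,N'$.
\begin{enumerate}
\item If $N$ is rigid, then $U$ is presilting.
\item If $N$ is periodic $n$-rigid, then $(U,U)$ is concentrated and $\End(U)\cong\End_\C(N)$. If moreover $|N|=|M|$, then $U$ is a tilting complex.
\item If $N$ is periodic $n$-rigid and $N\cong N'$, then $U\cong U'$ in $\Kb(\add M)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the pair $(U,U)$, the second page of \eqref{ss} is supported on $|p|\leq1$ and $q\in n\Z$. The differential $d_2$ changes $q$ by one, and $d_r$ for $r\geq3$ changes $p$ by at least three. So all these differentials vanish, and $V^{p,q}(U,U)$ is a subquotient of $\C(N,\Sigma^{p+q}N)$. Taking $(p,q)=(1,0)$ proves (1).

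(2) If $q\in n\Z$ then $q\pm1\notin n\Z$, so $V^{\pm1,q}(U,U)=0$. Thus $(U,U)$ is concentrated, and Proposition~\ref{functor} gives $\End(U)\cong\End_\C(N)$. In particular $|U|=|N|$ and $\Hom(U,U[p])=0$ for $p\neq0$. A two-term presilting complex $U$ over an algebra $\Lambda$ with $|U|=|\Lambda|$ is silting \cite[Proposition 3.3]{AIR}. So $U$ is tilting when $|N|=|M|$.

(3) Apply (2) to $U\oplus U'$. The functor $\conv$ is then fully faithful on $\add(U\oplus U')$, so $N\cong N'$ implies $U\cong U'$.
\end{proof}

Now let $\C$ be $2$-CY with a basic maximal rigid object $M$. We use the following known facts.
\begin{itemize}
\item[(M1)] Every rigid object is the cone of a morphism in $\add M$ \cite[Corollary 2.5]{ZZ}.
\item[(M2)] Every basic rigid object $N$ is a summand of a basic maximal rigid object, and $N$ is maximal rigid if and only if $|N|=|M|$ (\cite[\S3]{ZZ}; see also \cite[\S2.2]{Au}).
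\item[(M3)] $\End_\C(M)$ is self-injective if and only if $\Sigma^2M\cong M$ (\cite[\S2]{Ko}, following \cite[Proposition 3.6]{IO}).
\item[(M4)] If $\C$ has a cluster-tilting object, then the maximal rigid objects are exactly the cluster-tilting objects \cite[Theorem 2.6]{ZZ}.
\end{itemize}
Here a rigid object $L$ is \emph{cluster-tilting} if every object is the cone of a morphism in $\add L$.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Theorem~\ref{lift} and (M2), every object of $\TT(M)$ is basic, periodic and maximal rigid.

Conversely, let $N$ be such an object. By (M1) it is the convolution of a two-term complex $U$, and $|N|=|M|$ by (M2). By Lemma~\ref{two}(2), $U$ is a basic tilting complex. Hence $N\in\TT(M)$. By Lemma~\ref{two}(3), $U$ is unique up to isomorphism. This proves the bijection. The two descriptions of the derived equivalence class now follow from part (1) and (M3).

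Finally, suppose that $\Sigma^2$ fixes each indecomposable summand of $M$. Let $N$ be rigid, and write it as the convolution of a two-term complex $U$. By Lemma~\ref{two}(1), $U$ and $\Sigma^2U$ are presilting. They have isomorphic terms, so $U\cong\Sigma^2U$ by \cite[Theorem 5.5]{AIR}. Two-term complexes that are isomorphic in $\Kb(\add M)$ differ only by contractible summands, so their cones are isomorphic. Thus $N\cong\Sigma^2N$.
\end{proof}

\section{Mutation}\label{s:mut}

In this section $n\geq2$, the category $\C$ is $n$-CY, and $M$ is basic and periodic $n$-rigid. By Step 1 of Theorem~\ref{lift}, $\Lambda=\End_\C(M)$ is self-injective and $\Sigma^n$ acts on $\proj\Lambda$ as $\nu$.

Let $N=X\oplus Y$ be basic and periodic $n$-rigid, where $X$ is the sum of one $\Sigma^n$-orbit of indecomposable summands. The \emph{left mutation} of $N$ at $X$ is $(\cone f)\oplus Y$, where $f$ is a minimal left $\add Y$-approximation of $X$. Right mutation is defined dually.

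Mutation of a basic tilting complex at a $\nu$-orbit of indecomposable summands is defined in the same way. The result is a basic silting complex \cite[\S2.4]{AI}. It is $\nu$-stable by uniqueness of minimal approximations, so it is tilting by (T2). The new summands again form one orbit, and left and right mutation are mutually inverse \cite[Proposition 2.33]{AI}. By (T2) these are exactly the irreducible tilting mutations of \cite{AM,CKL}.

\begin{prop}\label{commute}
Let $T$ be a basic tilting complex over $\Lambda$. Then $\conv$ matches the $\nu$-orbits of summands of $T$ with the $\Sigma^n$-orbits of summands of $\conv T$. It takes each left or right mutation of $T$ to the corresponding mutation of $\conv T$.
\end{prop}

\begin{proof}
The functor $\conv\colon\add T\to\add(\conv T)$ is an equivalence. By Lemma~\ref{maps}(3) we have $\conv(\Sigma^nT')\cong\Sigma^n\conv T'$ for $T'\in\add T$. This gives the first claim.

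Write $T=T'\oplus T''$ with $T'$ the sum of an orbit. Let $\varphi\colon T'\to W$ be a minimal left $\add T''$-approximation. Then $f=\conv\varphi$ is a minimal left $\add(\conv T'')$-approximation. Represent $f$ by a filtered map. By Lemma~\ref{maps}(3), $(\cone f)\oplus\conv T''$ is a convolution of a complex isomorphic to the tilting complex $(\cone\varphi)\oplus T''$. Uniqueness of convolutions gives the claim for left mutation. For right mutation use right approximations, $\Sigma^{-1}\cone f$ and $(\cone\varphi)[-1]$.
\end{proof}

Taking $T=\Lambda$ shows that mutations of $M$ are again basic and periodic $n$-rigid. So mutation can be iterated, and $\mut(M)$ is defined.

For basic silting complexes write $T\geq U$ if $\Hom(T,U[p])=0$ for all $p>0$. This is a partial order, and left mutation is strictly decreasing \cite{AI}. The two-term silting complexes are those with $\Lambda\geq U\geq\Lambda[1]$. The algebra $\Lambda$ is \emph{tilting-discrete} if for each $\ell$ there are only finitely many basic tilting complexes $U$ with $\Lambda\geq U\geq\Lambda[\ell]$. The next lemma is known \cite[\S5]{CKL}; we recall the argument.

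\begin{lem}\label{descend}
If $T>U$ are basic tilting complexes, then some left mutation $\widetilde T$ of $T$ at a $\nu$-orbit satisfies $T>\widetilde T\geq U$.
\end{lem}

\begin{proof}
Let $T_0\to U$ be a minimal right $\add T$-approximation. The minimal $\add T$-resolution of $U$ has positive length. By \cite[Lemma 2.25]{AI}, its last term has no summand in common with $T_0$. So $\add T_0\neq\add T$. Since $T$ and $U$ are $\nu$-stable, so is $T_0$. We can therefore write $T=T'\oplus T''$, with $T'$ the sum of an orbit and $T_0\in\add T''$.

Let $\varphi\colon T'\to W$ be a minimal left $\add T''$-approximation. Every map $T'\to U$ factors through $T_0$, hence through $\varphi$. The long exact sequence now gives $\Hom(\cone\varphi,U[p])=0$ for all $p>0$. So $\widetilde T=(\cone\varphi)\oplus T''$ has the required property.
\end{proof}

\begin{thm}\label{finite}
If $\mut(M)$ is finite, then $\Lambda$ is tilting-discrete, and $\mut(M)$ is the set of convolutions of all basic tilting complexes over $\Lambda$.
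\end{thm}

\begin{proof}
Let $\mathcal R$ be the set of tilting complexes obtained from $\Lambda$ by iterated mutation. Proposition~\ref{commute} gives $\conv(\mathcal R)=\mut(M)$. By Lemma~\ref{two}(3), $\mathcal R$ contains only finitely many two-term complexes.

Let $U$ be any basic two-term tilting complex. Lemma~\ref{descend} produces a chain $\Lambda>T_1>T_2>\cdots\geq U$ of two-term members of $\mathcal R$, which can be prolonged until it reaches $U$. The chain is finite, so $U\in\mathcal R$. Hence $\Lambda$ has only finitely many basic two-term tilting complexes.

Let $P\in\mathcal R$ and $N=\conv P$. Then $\mut(N)\subseteq\mut(M)$ is finite, so the same conclusion holds for $\End_\C(N)\cong\End(P)$. By (T1), there are only finitely many basic tilting complexes $U$ with $P\geq U\geq P[1]$. For a self-injective algebra, this finiteness for all $P\in\mathcal R$ implies tilting-discreteness \cite[Theorem 1.2]{AM}.

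Finally, let $U$ be any basic tilting complex. Choose $m\geq0$ with $\Lambda[-m]\geq U\geq\Lambda[m]$. This interval contains only finitely many basic tilting complexes. By Lemma~\ref{descend}, both $U$ and $\Lambda$ are iterated left mutations of $\Lambda[-m]$. Thus $U\in\mathcal R$.
\end{proof}

Proposition~\ref{commute} and Theorem~\ref{finite} with $n=2$ give Theorem~\ref{main}(3). This completes the proof of Theorem~\ref{main}.

\section{Applications}\label{s:app}

We use the following case of the theorem of Jasso and Muro \cite[Theorem A]{JM}.

\begin{itemize}
\item[(JM)] Consider pairs $(\C,M)$ with $M$ a basic periodic cluster-tilting object, where $\C$ need not be Calabi--Yau. The assignment $(\C,M)\mapsto(\End_\C(M),\C(M,\Sigma^{-2}M))$ induces a bijection on equivalence classes onto the pairs $(\Lambda,I)$, where $\Lambda$ is basic self-injective and $I$ is an invertible bimodule stably isomorphic to $\Omega^4_{\Lambda^e}(\Lambda)$. Each such $\C$ has a unique dg enhancement.
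\end{itemize}

\begin{cor}\label{torelli}
Let $\C$ and $\C'$ be algebraic Hom-finite Krull--Schmidt $2$-CY categories. Let $M\in\C$ and $M'\in\C'$ be basic cluster-tilting objects with self-injective endomorphism algebras $\Lambda$ and $\Lambda'$.
\begin{enumerate}
\item $\Lambda$ and $\Lambda'$ are derived equivalent if and only if $\C$ and $\C'$ are triangle equivalent.
\item The basic algebras derived equivalent to $\Lambda$, up to isomorphism, are in bijection with the orbits of the triangle autoequivalences of $\C$ on the basic periodic cluster-tilting objects. In particular, there are finitely many such algebras if and only if there are finitely many orbits.
\end{enumerate}
\end{cor}

\begin{proof}
Let $N$ be a basic periodic cluster-tilting object in a $2$-CY category, with endomorphism algebra $\Gamma$. The bimodule $\Hom(N,\Sigma^{-2}N)$ is inverse to $\Hom(N,\Sigma^2N)\cong D\Gamma$, so it is determined by $\Gamma$. By (JM), two such objects have isomorphic endomorphism algebras if and only if a triangle equivalence of the ambient categories takes one to the other. Both statements now follow from Theorem~\ref{main}(2), (M3) and (M4).
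\end{proof}

For a complete isolated threefold hypersurface singularity $R$ over $\mathbb C$, the stable category $\underline{\mathrm{CM}}\,R$ of maximal Cohen--Macaulay modules is Hom-finite, Krull--Schmidt and $2$-CY, with $\Sigma^2\cong\mathrm{id}$ \cite[\S1]{BIKR}. So Theorem~\ref{main} applies to all its basic rigid objects.

\begin{cor}\label{DW}
Let $R=\mathbb C[[x_1,\dots,x_4]]/(f)$ and $S=\mathbb C[[x_1,\dots,x_4]]/(g)$ be isolated singularities. Let $M\in\underline{\mathrm{CM}}\,R$ and $N\in\underline{\mathrm{CM}}\,S$ be basic cluster-tilting objects. Then $R\cong S$ if and only if $\underline{\End}_R(M)$ and $\underline{\End}_S(N)$ are derived equivalent.
\end{cor}

\begin{proof}
By Corollary~\ref{torelli}, the algebras are derived equivalent if and only if $\underline{\mathrm{CM}}\,R\simeq\underline{\mathrm{CM}}\,S$. This certainly holds if $R\cong S$. Conversely, if it holds, then the dg singularity categories are quasi-equivalent, by the uniqueness of enhancements in (JM). By Hua--Keller \cite[Theorem 5.9]{HK}, the dg singularity category determines a complete isolated hypersurface singularity of given dimension.
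\end{proof}

This is the argument of Keller's appendix to \cite{JM}, with Theorem~\ref{main} in place of August's theorem. The replacement removes the compound Du Val hypothesis. For example, the completed cone over a smooth cubic surface has multiplicity three, so it is not compound Du Val. It has a noncommutative crepant resolution \cite[\S7]{VdB}, and hence a cluster-tilting object \cite[\S5]{IW}.

\begin{cor}\label{four}
Let $\Lambda$ be a basic self-injective algebra with $\Omega^4_{\Lambda^e}(\Lambda)\cong\Lambda$ in the stable category of bimodules. Every basic algebra derived equivalent to $\Lambda$ is the endomorphism algebra of a two-term tilting complex over $\Lambda$. In particular, if $\Lambda$ is $\tau$-tilting finite, there are only finitely many such algebras.
\end{cor}

\begin{proof}
Let $(\C,M)$ correspond to $(\Lambda,\Lambda)$ under (JM). The bimodule isomorphism $\C(M,\Sigma^{-2}M)\cong\Lambda$ says that $\Sigma^2$ is isomorphic to the identity on $\add M$. So case (b) of Theorem~\ref{lift} applies.

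For a basic tilting complex $T$, the object $N=\conv T$ is periodic rigid, with $|N|=|M|$ and $\End_\C(N)\cong\End(T)$. Since $M$ is cluster-tilting, $N$ is also the convolution of a two-term complex $U$. By Lemma~\ref{two}(2), $U$ is tilting and $\End(U)\cong\End(T)$. The last claim holds because a $\tau$-tilting finite algebra has only finitely many basic two-term silting complexes \cite[Theorem 3.2]{AIR}.
\end{proof}

Jacobian algebras are understood to be complete. If the Jacobian algebra $J$ of a quiver with potential $(Q,W)$ is finite-dimensional, then Amiot's cluster category $\C_{Q,W}$ is algebraic, Hom-finite, Krull--Schmidt and $2$-CY. It has a cluster-tilting object with endomorphism algebra $J$ \cite{Am,KY}.

\begin{cor}\label{jac}
Suppose that $\operatorname{char}k=0$. A basic algebra derived equivalent to a finite-dimensional self-injective Jacobian algebra is itself a self-injective Jacobian algebra. Here quivers may have loops and $2$-cycles.
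\end{cor}

\begin{proof}
By (M3), (M4) and Theorem~\ref{main}(2), such an algebra is self-injective and is the endomorphism algebra of a basic cluster-tilting object of $\C_{Q,W}$. The dg enhancement of $\C_{Q,W}$ carries a right $2$-Calabi--Yau structure \cite{KL}. In characteristic zero, the endomorphism algebra of any basic cluster-tilting object in a Hom-finite Krull--Schmidt category with such an enhancement is Jacobian. This is the theorem of Keller--Liu \cite[Theorem 6.2.1]{KL}, in the form given by Tomonaga \cite[Theorem 4.8 and its corollary]{To}.
\end{proof}

Now let $k=\mathbb C$. Let $S$ be a closed connected oriented surface with a nonempty finite set of punctures, other than a sphere with at most five punctures. Fix a nonzero scalar at each puncture. Labardini-Fragoso \cite{LF} attaches a non-degenerate quiver with potential to each tagged triangulation $\tau$, so that flips correspond to mutations. Let $J(\tau)$ be its Jacobian algebra. Ladkani showed that, for ideal triangulations, these algebras are finite-dimensional, symmetric and derived equivalent to one another \cite{La1,La2}. We can determine the whole class.

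\begin{cor}\label{surf}
Let $\tau$ be an ideal triangulation of $S$. The basic algebras derived equivalent to $J(\tau)$ are precisely the algebras $J(\tau')$ with $\tau'$ a tagged triangulation of $S$. There are finitely many of them. Moreover, for each idempotent $e\in J(\tau)$, every basic algebra derived equivalent to $eJ(\tau)e$ has the form $e'J(\tau')e'$. So there are only finitely many of these as well.
\end{cor}

\begin{proof}
Let $M$ be the canonical cluster-tilting object of the cluster category. Since $J(\tau)$ is symmetric, (M3) and Step 1 of Theorem~\ref{lift} show that $\Sigma^2$ fixes each indecomposable summand of $M$. By Theorem~\ref{main}(2) and (M4), the class consists of the endomorphism algebras of all basic cluster-tilting objects.

By Yurikusa \cite[Corollary 1.4]{Yu}, each such object is an iterated mutation of $M$ or of $\Sigma M$. The functor $\Sigma$ commutes with mutation and preserves endomorphism algebras, so it suffices to consider iterated mutations of $M$. By Keller--Yang \cite{KY}, their endomorphism algebras are the Jacobian algebras of the corresponding mutated quivers with potential. By \cite{LF}, these are the $J(\tau')$ with $\tau'$ reachable from $\tau$ by flips.

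Every tagged triangulation is reachable, unless there is exactly one puncture. In that case the remaining ones are obtained by changing all tags, which does not change the algebra. Up to orientation-preserving homeomorphisms fixing the punctures, there are only finitely many tagged triangulations. This proves the first two claims.

Finally, $eJ(\tau)e$ is the endomorphism algebra of a summand of $M$, and this summand is periodic rigid. By Theorem~\ref{main}(1), every basic algebra derived equivalent to it is the endomorphism algebra of a basic rigid object. By (M2) and (M4), that object is a summand of a basic cluster-tilting object.
\end{proof}

These cluster categories have infinitely many basic cluster-tilting objects, one for each tagged triangulation \cite{Yu}. So August's hypothesis (ii) fails for them.

\section{Sharpness}\label{s:sharp}

\begin{ex}[Mutation does not suffice]
Let $\Lambda$ be any basic symmetric algebra. Let $\C$ be the homotopy category of $\Z/2$-graded complexes of finitely generated projective $\Lambda$-modules. It is algebraic, Hom-finite and Krull--Schmidt, and $\Sigma^2=\mathrm{id}$. The natural isomorphisms $\Hom_\Lambda(P,P')\cong D\Hom_\Lambda(P',P)$ make it $0$-CY, hence $2$-CY. The stalk complex $M=\Lambda$ is rigid, with endomorphism algebra $\Lambda$.

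By Proposition~\ref{commute}, the algebras $\End_\C(N)$ with $N\in\mut(M)$ are the endomorphism algebras of the tilting complexes reachable from $\Lambda$ by irreducible mutation. Antipov \cite[Example 4.6]{An} found two Brauer graph algebras that are not related in this way. They are derived equivalent by Opper--Zvonareva; see the final section of \cite{OZ}. So August's description by mutation becomes false if hypothesis (ii) is simply deleted.
\end{ex}

\begin{ex}[The class in Theorem~\ref{main}(2) can be infinite]
Let $Q$ be a quiver of type $D_4$, with central vertex $0$ a source or a sink, and let $A=kQ\otimes kQ$. This algebra is $2$-representation-finite \cite{HI}. Its cluster category $\C$ is $2$-CY, and the image $M$ of $A$ is cluster-tilting \cite{Am}.

Each indecomposable projective $kQ$-module $P$ satisfies $\tau^{-2}P\cong\nu P$, where $\tau$ is now the Auslander--Reiten translation. Hence each indecomposable projective $A$-module $P$ satisfies $(\nu[-2])^{-2}P\cong\nu P$ in the derived category. In $\C$ the functor $\nu[-2]$ becomes the identity. So $\Sigma^2$ fixes each indecomposable summand of $M$. By Theorem~\ref{main}(2), the class of $\Lambda=\End_\C(M)$ consists of the endomorphism algebras of all basic cluster-tilting objects. We show that their dimensions are unbounded.

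The quiver of $\Lambda$ is that of $A$ with one new arrow for each of the nine commutativity relations. These arrows join $(0,0)$ to the vertices $(i,j)$ with $i,j\neq0$. So for a suitable idempotent $e$, the quotient $H=\Lambda/\Lambda e\Lambda$ is the path algebra of a star with centre $(0,0)$ and five leaves. Orient $Q$ so that the simple $H$-modules at the leaves are projective, and let $L$ be one of them.

The other vertices form a quiver of type $\widetilde D_4$. It has exceptional modules $X$ whose dimension $m$ at the centre is arbitrarily large. We have $\dim\Ext^1_H(X,L)=m$. Form the universal extension
\[
0\to L\to Y\to X^m\to0 .
\]
The connecting map $\Hom(X,X^m)\to\Ext^1(X,L)$ is bijective, so $\Hom(X,Y)=0=\Ext^1(X,Y)$. As $L$ is projective, it follows that $X\oplus Y$ is rigid. The module $L$ occurs exactly once as a composition factor of $Y$. A summand of $Y$ not involving it would lie in $\add X$, and so would be zero. Thus $Y$ is indecomposable, and $\dim\Hom(Y,X)\geq m$.

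By \cite[Lemma 2.1]{AIR}, $X\oplus Y$ is a $\tau$-rigid $\Lambda$-module. By \cite[Theorem 4.1]{AIR}, it is a summand of $\C(M,N)$ for a basic cluster-tilting object $N$. The functor $\C(M,-)$ is full \cite{KR}, so $\dim\End_\C(N)\geq m$.
\end{ex}

\begin{ex}[Periodicity cannot be dropped]
Let $\C$ be the cluster category of the linearly oriented quiver $Q$ of type $A_3$. It satisfies (ii), and it has a cluster-tilting object with endomorphism algebra $kQ$. This algebra is derived equivalent to $kQ/\mathrm{rad}^2$, which has global dimension two.

A basic rigid object of $\C$ with three summands is cluster-tilting. Its endomorphism algebra is Gorenstein of dimension at most one \cite{KR}, so it cannot have global dimension two. Thus $kQ/\mathrm{rad}^2$ is not the endomorphism algebra of any rigid object of $\C$.
\end{ex}

\end{document}
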